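\documentclass[a4paper,11pt]{amsart}
\usepackage[hmargin=2.3cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathsf{V}}
\newcommand{\two}{\mathsf{2}}
\newcommand{\SET}{\mathsf{Set}}
\newcommand{\MOD}{\mathsf{Mod}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\FRM}{\Omega\text{-}\mathsf{Frm}}
\newcommand{\LAX}{\Omega\text{-}\mathsf{Frm}_{\mathrm{lax}}}
\newcommand{\Dist}[1]{#1\text{-}\mathsf{Dist}_{\sup}}
\newcommand{\relto}{\nrightarrow}
\newcommand{\modto}{\rightharpoonup}
\newcommand{\mate}[1]{\ulcorner #1\urcorner}
\newcommand{\yon}{\mathsf{y}}
\newcommand{\Yon}{\mathcal{Y}}
\newcommand{\frx}{\mathfrak{x}}
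\newcommand{\fry}{\mathfrak{y}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\frT}{\mathfrak{T}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\Sup}{Sup}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Distributive spaces and their frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hofmann proved that $\Phi$-distributive spaces are dual to the idempotent splitting completion of a category of modules, and in the topological case he related this completion to frames. We compute it in algebraic terms, for every saturated class $\Phi$ and every strict topological theory with an initial cogenerator. In particular, the category of completely distributive approach spaces is equivalent to the category of approach frames, and hence monadic over $\SET$. For an arbitrary theory, completely distributive spaces are monadic over $\SET$ if and only if an initial cogenerator exists. This holds for all ultrafilter theories and all bounded monads, but not always. Finally, we determine the quantales over which every frame has enough ultrafilters, and deduce a Priestley-type duality for approach frames.
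\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The starting point of this paper is a pair of theorems from \cite{Hof10}. The first builds on work of Rosebrugh and Wood \cite{RW94,RW04}. It states that, for a saturated class $\Phi$ of modules between topological or approach spaces, the category $\Dist{\Phi}$ of $\Phi$-distributive spaces and $\Phi$-cocontinuous maps is dually equivalent to the idempotent splitting completion of $\Phi$. This leaves open what that completion is. The second theorem answers this in one case: completely distributive topological spaces are the filter spaces of frames. In \cite{Hof13} the answer is extended to the classes of proper, prime and completely prime filters, again for topological spaces. For categories enriched in a quantaloid, complete distributivity is known to be monadic \cite{PZ15}. We know of no corresponding result for approach spaces, and \cite{Hof10} leaves the following questions open.
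\begin{itemize}
\item How are completely distributive approach spaces related to the approach frames of \cite{BLO06}? Is $Z\mapsto\mathrm{LeftAdjoint}(Z,[0,\infty])$ monadic? (Section 7 there.)
\item Is the quantale $\V$ an initial cogenerator for every topological theory? (Section 8.)
\item Is every module which preserves finite suprema and truncated subtraction induced by an ultrafilter? (Section 10.4.)
\end{itemize}

Our approach rests on one observation. Fix a cocomplete space $\Omega$ and regard \emph{all} continuous maps $\Omega^S\to\Omega$ as algebraic operations. We call the resulting algebras $\Omega$-frames. If $\Omega$ is an initial cogenerator, then modules between spaces are precisely the maps between their frames which preserve these operations \emph{laxly} (Section \ref{SecMod}). Moreover, lax idempotents split (Section \ref{SecFrm}). From this we obtain the following results.
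\begin{enumerate}
\item For every saturated $\Phi$, the category $\Dist{\Phi}$ is dual to a category of $\Omega$-frames equipped with a suitable set of filters (Theorem \ref{ThmMain}). This set is always the set of all $\Phi$-filters precisely when $\Phi$ is hereditary, and then $\Dist{\Phi}$ is dual to the frames with enough $\Phi$-filters (Theorem \ref{ThmHer}).
\item The category $\CD$ of completely distributive spaces is equivalent to the variety of all $\Omega$-frames. The hypothesis cannot be weakened: $\CD$ is monadic over $\SET$, by any functor at all, if and only if an initial cogenerator exists (Theorem \ref{ThmMonadic}).
\item For every ultrafilter theory one can take $\Omega=\V$ (Theorem \ref{ThmCogen}). All $\V$-frames have enough ultrafilters if and only if every idempotent $u\ne\bot$ of $\V$ lies above the unit (Theorem \ref{ThmEnough}).
\item Completely distributive approach spaces are equivalent to approach frames. The ``inhabited'' and the ``prime'' distributive approach spaces are dual to \emph{all} approach frames, with explicitly described morphisms (Theorem \ref{ThmApp}).
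\item For the word monad, $\V$ need not be an initial cogenerator although another one exists. There is also a theory with none, so that $\CD$ is not monadic (Theorem \ref{ThmCounter}).
\end{enumerate}
These results answer the three questions above.

Several ingredients are borrowed. The plan of exhibiting a frame as a retract of the frame of its filter space comes from \cite{Hof10,Hof13}. Lemma \ref{LemLax} combines doctrinal adjunction \cite{Kel74} with the usual argument for nuclei. Lemma \ref{LemAubry} imitates the factorisation of the Peierls barrier through the Aubry set in weak KAM theory \cite{Fat}. For completely distributive $\V$, Theorem \ref{ThmCogen} is close to the description of convergence by closure in \cite{LT16}. Two related works are not used here: \cite{HS11} proposes a different definition of frame for a topological theory, and \cite{AH26} shows that separated metric compact Hausdorff spaces are dual to an infinitary variety.

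We close with three conventions.
\begin{enumerate}
\item[(a)] We use the order conventions of \cite{Hof10}. For topological spaces, our ``frame'' is therefore the lattice of \emph{closed} sets. The order $\le$ of the quantale $[0,\infty]$ is opposite to the numerical order, which we write as $\leqslant$.
\item[(b)] Cocomplete and distributive spaces are always separated. We use the axiom of choice freely.
\item[(c)] Section numbers of \cite{Hof10} refer to the 2010 preprint.
\end{enumerate}

\section{Spaces, modules and colimits}\label{SecSetting}

We recall what we need from \cite{Hof07,Hof11,CH09}. A \emph{strict topological theory} consists of
\begin{itemize}
\item a monad $(T,e,m)$ on $\SET$ such that $T$ sends pullbacks to weak pullbacks and the naturality squares of $m$ are weak pullbacks,
\item a commutative quantale $(\V,\otimes,k)$ with $k\neq\bot$, whose internal hom we denote by $\hom$, and
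\item an algebra structure $\xi:T\V\to\V$ for which $\otimes$ and $k$ are homomorphisms.
\end{itemize}
One also requires that $\varphi\mapsto\xi\cdot T\varphi$ is monotone and that, for $f:X\to Y$ and $\varphi:X\to\V$,
\begin{equation}\label{EqStrict}
\xi\cdot T(\exists_f\varphi)=\exists_{Tf}(\xi\cdot T\varphi),\qquad\text{where }\ \exists_f\varphi(y)=\bigvee_{f(x)=y}\varphi(x).
\end{equation}
The functor $T$ extends to $\V$-relations $r:X\relto Y$. Here $Tr(\frx,\fry)$ is the supremum of the values of $\xi\cdot Tr$ at the elements of $T(X\times Y)$ with projections $\frx$ and $\fry$. The extension is a monotone functor which commutes with taking converses $r^\circ$. Both $m$ and $m^\circ$ are natural for it.

For $\psi:TX\relto Y$ and $\chi:TY\relto Z$ put $\chi\circ\psi=\chi\cdot T\psi\cdot m_X^\circ$. A \emph{space} is a pair $(X,a)$ where $a:TX\relto X$ satisfies $e_X^\circ\le a$ and $a\circ a\le a$. A map $f:(X,a)\to(Y,b)$ is \emph{continuous} if $a(\frx,x)\le b(Tf(\frx),f(x))$, and \emph{fully faithful} if equality holds. A \emph{module} $\psi:X\modto Y$ is a relation $TX\relto Y$ with $\psi\circ a=\psi=b\circ\psi$. Spaces and modules form an ordered category $\MOD$.

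A continuous map $f$ induces modules $f_*=b\cdot Tf$ and $f^*=f^\circ\cdot b$ with $f_*\dashv f^*$, and one has $\chi\circ f_*=\chi\cdot Tf$ and $f^*\circ\psi=f^\circ\cdot\psi$. Continuous maps are ordered by $f\le g\iff f^*\le g^*$, and this order is pointwise. A space is \emph{separated} if its order is antisymmetric. The initial structure for a family of maps $f_i$ is $\bigwedge_if_i^*\circ(f_i)_*$. A space $\Omega$ is an \emph{initial cogenerator} if every space is initial for the family of all its continuous maps into $\Omega$. We write $G=(1,e_1^\circ)$ for the discrete one-point space.

The modules $X\modto G$ form a separated space $PX$. Modules $\psi:X\modto Y$ correspond order-isomorphically to continuous maps $\mate{\psi}:Y\to PX$. The identity module corresponds to the fully faithful Yoneda map $\yon:X\to PX$, and $\psi=\mate{\psi}^*\circ\yon_*$. With $Pf=-\circ f^*$, this gives a monad of Kock--Z\"oberlein type whose Kleisli category is $\MOD^{\mathrm{op}}$. Its algebras are the \emph{cocomplete} spaces, which are the same as the separated injective ones. Its homomorphisms are the left adjoint continuous maps.

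For $A$ cocomplete, $f:X\to A$ and $\psi:X\modto Y$, we write $\psi\star f=\Sup_A\cdot Pf\cdot\mate{\psi}:Y\to A$ for the weighted colimit. It satisfies
\begin{gather}
\psi\star f\le g\iff\psi\le g^*\circ f_*,\label{EqColim}\\
(\chi\circ\psi)\star f=\chi\star(\psi\star f),\qquad g^*\star f=f\cdot g,\qquad\chi\star\mate{\psi}=\mate{\chi\circ\psi}.\label{EqAction}
\end{gather}
By \eqref{EqColim}, $\psi\star f$ is monotone in $\psi$ and $f$, and it is computed componentwise in products of cocomplete spaces. For continuous $h:A\to A'$ between cocomplete spaces and continuous $i:X\to Y$, \eqref{EqColim} also gives
\begin{equation}\label{EqLaxColim}
\psi\star(h\cdot f)\le h\cdot(\psi\star f),\qquad\qquad i_*\star f\le g\iff f\le g\cdot i.
\end{equation}

A class $\Phi$ of modules is \emph{saturated} if it is closed under composition, contains all $f^*$, and contains $\psi:X\modto Y$ whenever it contains $y^*\circ\psi$ for all points $y:G\to Y$. The subspaces $\Phi X=\Phi\cap PX$ then form a submonad of $P$, again of Kock--Z\"oberlein type. Its algebras are the separated spaces $Z$ for which $\yon:Z\to\Phi Z$ has a continuous left inverse $\Sup$, and then $\Sup\dashv\yon$. Its homomorphisms are called \emph{$\Phi$-cocontinuous}; they include the left adjoint maps between algebras.

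An algebra $Z$ is \emph{$\Phi$-distributive} if $\Sup$ has a left adjoint $t:Z\to\Phi Z$. We write $\Dist{\Phi}$ for the category of these spaces and $\Phi$-cocontinuous maps. If $\Phi$ is the class of all modules, we speak of \emph{completely distributive} spaces and write $\CD_{\sup}$. Its subcategory $\CD$ has as morphisms the maps which are both left and right adjoint. Every $PX$ is completely distributive.

\begin{lemma}\label{LemTheta}
Let $Z$ be $\Phi$-distributive and let $\theta:Z\modto Z$ be the module with $\mate{\theta}=t$. Then $t(\Sup\psi)=\psi\circ\theta$ for $\psi\in\Phi Z$, and $\theta$ is an idempotent below the identity. A continuous map $f$ from $Z$ to a cocomplete space is $\Phi$-cocontinuous if and only if $\theta\star f=f$.
\end{lemma}
\begin{proof}
The first formula says that the left adjoint $t$ is a homomorphism. Since $\Sup$ is surjective, $\Sup\cdot t=1$. Taking $\psi=t(z)$ gives $\theta\circ\theta=\theta$, and $t=t\cdot\Sup\cdot\yon\le\yon$. Finally, $\theta\star f=\Sup\cdot\Phi f\cdot t$ is a composite of homomorphisms, and it equals $f\cdot\Sup\cdot t=f$ if $f$ is one.
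\end{proof}

\section{Frames and lax morphisms}\label{SecFrm}

Fix a cocomplete space $\Omega$. An \emph{operation} is a continuous map $\omega:\Omega^S\to\Omega$, where $S$ is any set. An \emph{$\Omega$-frame}, or just \emph{frame}, is a set $L$ with a map $\omega^L:L^S\to L$ for each operation $\omega$, such that projections are interpreted as projections and composites as composites. Equivalently, $L$ satisfies all identities which hold in $\Omega$. We usually write $\omega(c_s)$ for $\omega^L((c_s)_{s\in S})$. Frames and homomorphisms form a category $\FRM$.

The set $CX$ of continuous maps $X\to\Omega$ is a frame under the pointwise operations, and a continuous map $f$ induces a homomorphism $Cf=-\cdot f$. By injectivity of $\Omega$, $Cf$ is surjective if $f$ is fully faithful. The frame $C(\Omega^S)$ is freely generated by the projections $\pi_s$, and $\FRM$ is the category of algebras for the monad $S\mapsto C(\Omega^S)$ on $\SET$ (see \cite{Lin66}). We write
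\[
q=q_L:C(\Omega^L)\to L,\qquad\pi_c\mapsto c
\]
for the canonical surjective homomorphism.

The diagonal $\Omega\to\Omega^S$ preserves colimits, so it has a continuous right adjoint. Hence infima are operations. It follows that every frame is a complete lattice whose infima are given by these operations, and that homomorphisms preserve infima. Moreover, all operations are monotone in every frame, since $\omega(c_s\wedge d_s)\le\omega(c_s)$ can be written as an identity of $\Omega$.

We call a map $F:L\to M$ between frames \emph{lax} if
\[
F(\omega(c_s))\le\omega(F(c_s))
\]
for all operations $\omega$ and all families $(c_s)$ in $L$. Taking $\omega=\wedge$ shows that lax maps are monotone. Frames and lax maps form an ordered category $\LAX$.

\begin{lemma}\label{LemLax}
The right adjoints in $\LAX$ are precisely the homomorphisms. Idempotents split in $\LAX$.
\end{lemma}
\begin{proof}
A homomorphism $h$ preserves infima and so has a monotone left adjoint $h_!$. From $\omega(d_s)\le\omega(hh_!d_s)=h\,\omega(h_!d_s)$ we see that $h_!$ is lax. Conversely, let $F\dashv h$ with both maps lax. Then $F\omega(hd_s)\le\omega(Fhd_s)\le\omega(d_s)$. Hence $\omega(hd_s)\le h\,\omega(d_s)$, and $h$ is a homomorphism.

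Let $j:L\to L$ be lax and idempotent, with set of fixed points $M$. Put $\omega^M=j\cdot\omega^L$ on $M$. Projections are interpreted correctly. To treat composites, let each $d_s$ be the value in $L$ of an operation at a family from $M$. Then $jd_s\le d_s$ by laxity, so
\[
j\omega^L(d_s)\le\omega^L(jd_s)\le\omega^L(d_s).
\]
Applying $j$ gives $j\omega^L(jd_s)=j\omega^L(d_s)$, as required. Thus $M$ is a frame. Its order is that of $L$, because $j(c\wedge d)=c\iff c\le d$ for $c,d\in M$. The inclusion $M\to L$ is lax since $j$ is. The map $j:L\to M$ is lax since $j\omega^L(c_s)=jj\omega^L(c_s)\le j\omega^L(jc_s)$.
\end{proof}

In particular, $q$ has a lax left adjoint $q_!$ with $q\cdot q_!=1$. So every frame is a retract in $\LAX$ of a frame of the form $CX$.

\section{Modules are lax morphisms}\label{SecMod}

A module $\psi:X\modto Y$ induces a map $\psi\star-:CX\to CY$. It is lax, because \eqref{EqLaxColim} gives
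\[
\psi\star(\omega\cdot\langle\varphi_s\rangle)\le\omega\cdot(\psi\star\langle\varphi_s\rangle)=\omega\cdot\langle\psi\star\varphi_s\rangle.
\]
By \eqref{EqAction} we obtain a functor $\MOD\to\LAX$, monotone on hom-sets, which sends $f^*$ to $Cf$. Let $\delta_X:X\to\Omega^{CX}$ be the evaluation map. Note that $\Omega$ is an initial cogenerator if and only if every $\delta_X$ is fully faithful.

\begin{theorem}\label{ThmRep}
Every lax map $CX\to CY$ is of the form $\psi\star-$. If $\Omega$ is an initial cogenerator, then $\psi\mapsto\psi\star-$ is an order isomorphism $\MOD(X,Y)\to\LAX(CX,CY)$.
\end{theorem}
\begin{proof}
Let $F:CX\to CY$ be lax. Define $f:Y\to\Omega^{CX}$ by $\pi_\varphi\cdot f=F(\varphi)$, and put $\psi=f^*\circ(\delta_X)_*$. Given $\varphi\in CX$, consider the operation
\[
\omega=(\delta_X)_*\star\varphi:\Omega^{CX}\to\Omega.
\]
Then $\psi\star\varphi=\omega\cdot f$. By \eqref{EqLaxColim} we have $\varphi\le\omega\cdot\delta_X$, and also $\omega\le\pi_\varphi$ since $\pi_\varphi\cdot\delta_X=\varphi$. Laxity of $F$, applied to $\omega$ and the family of all elements of $CX$, says that $F(\omega\cdot\delta_X)\le\omega\cdot f$. Therefore
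\[
F(\varphi)\le F(\omega\cdot\delta_X)\le\omega\cdot f\le\pi_\varphi\cdot f=F(\varphi),
\]
and $F(\varphi)=\psi\star\varphi$.

Now let $\Omega$ be an initial cogenerator. Applying this to $PX$ gives
\[
\psi=\mate{\psi}^*\circ\yon_*=\bigwedge_{h\in C(PX)}(h\cdot\mate{\psi})^*\circ(h\cdot\yon)_*.
\]
Assume $\chi\star-\le\psi\star-$. By \eqref{EqColim}, $\chi\star(h\cdot\yon)\le\psi\star(h\cdot\yon)\le h\cdot\mate{\psi}$ for each $h$. By \eqref{EqColim} again, $\chi$ lies below each term of the infimum. Hence $\chi\le\psi$.
\end{proof}

A \emph{filter} of a frame $L$ is a lax map $p:L\to\Omega=CG$. Sets of filters are always regarded as subspaces of $\Omega^L$, and $\Filt L$ denotes the space of all filters.

\begin{corollary}
If $\Omega$ is an initial cogenerator, then $\psi\mapsto\psi\star-$ is an isomorphism $PX\cong\Filt(CX)$.
\end{corollary}
\begin{proof}
The map is bijective by Theorem \ref{ThmRep}. As a map into $\Omega^{CX}$ it is the left adjoint $\Sup\cdot P\delta_X$. An injective left adjoint between separated spaces is a split monomorphism, hence fully faithful.
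\end{proof}

Whenever $\Omega$ is an initial cogenerator, we identify modules with lax maps. Then $\yon(x)$ is the evaluation $\ev_x$, and $Pf(\psi)=\psi\cdot Cf$. A lax map $F:CX\to CY$ belongs to $\Phi$ if and only if $\ev_y\cdot F\in\Phi X$ for all $y\in Y$.

\section{The duality theorem}\label{SecDual}

In this section $\Omega$ is a cocomplete initial cogenerator and $\Phi$ is a saturated class.

A set $Z$ of filters of a frame $L$ gives a lax map $\alpha:L\to CZ$, defined by $\alpha(c)(p)=p(c)$. We call $Z$ \emph{sufficient} if
\[
\alpha(c)\le\omega(\alpha(c_s))\quad\Longrightarrow\quad c\le\omega(c_s)
\]
for all operations $\omega$ and all $c,c_s\in L$. In this case $\alpha$ reflects the order, and every larger set of filters is sufficient too.

\begin{lemma}\label{LemSuff}
\begin{enumerate}
\item If $Z$ is sufficient, there is a unique homomorphism $\beta:CZ\to L$ with $\beta\alpha=1$. Moreover, $\alpha\beta\le1$.
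\item If a lax map $\sigma:L\to CX$ has a lax left inverse, then $\{\ev_x\cdot\sigma\mid x\in X\}$ is sufficient. In particular, $\Filt L$ is sufficient.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $i:Z\to\Omega^L$ be the inclusion. For $\omega\in C(\Omega^L)$ we have $\omega\cdot i=\omega((\alpha c)_{c\in L})$, and so $\alpha(q\omega)\le\omega\cdot i$ by laxity. If $\omega\cdot i=\omega'\cdot i$, then sufficiency gives $q\omega\le q\omega'$, and equality follows by symmetry. As $Ci$ is a surjective homomorphism, $q=\beta\cdot Ci$ for a homomorphism $\beta$. Now $\beta\alpha(c)=q\pi_c=c$ and $\alpha\beta(\omega\cdot i)=\alpha(q\omega)\le\omega\cdot i$. Uniqueness holds because $\alpha(L)$ generates $CZ$.

(2) Let $\rho\sigma=1$ with $\rho$ lax. If $\sigma c\le\omega(\sigma c_s)$, then $c\le\rho\,\omega(\sigma c_s)\le\omega(c_s)$. For the last assertion take $\sigma=q_!$.
\end{proof}

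A \emph{$\Phi$-spectrum} of $L$ is a sufficient set $Z$ of filters such that
\[
Z=\{p\in\Filt L\mid p\beta\in\Phi Z\}.
\]
We consider the category of pairs $(L,Z)$ where $Z$ is a $\Phi$-spectrum of the frame $L$. A morphism $(L,Z)\to(L',Z')$ is a lax map $F:L\to L'$ with $p'F\in Z$ for all $p'\in Z'$.

For a $\Phi$-distributive space $Z$, let $\Lambda Z$ be the set of $\Phi$-cocontinuous maps $Z\to\Omega$. By Lemma \ref{LemTheta} this is the set of fixed points of the lax idempotent $\theta$ on $CZ$. So it is a frame by Lemma \ref{LemLax}.

\begin{theorem}\label{ThmMain}
For every saturated class $\Phi$, the assignments $(L,Z)\mapsto Z$ and $F\mapsto-\cdot F$ define a dual equivalence between the category of frames with a $\Phi$-spectrum and $\Dist{\Phi}$. It is an order isomorphism on hom-sets. Its inverse sends $Z$ to the frame $\Lambda Z$ with the set of evaluations at points of $Z$, and it acts on maps by precomposition.
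\end{theorem}
\begin{proof}
\emph{Objects.} Let $Z$ be a $\Phi$-spectrum of $L$. The lax map $\alpha\beta$ belongs to $\Phi$, since $\ev_p\cdot\alpha\beta=p\beta\in\Phi Z$ for all $p\in Z$. Hence $\psi\alpha\beta\in\Phi Z$ for every $\psi\in\Phi Z$, which means that $\psi\alpha\in Z$. We obtain maps
\[
t:Z\to\Phi Z,\ p\mapsto p\beta\qquad\text{and}\qquad\Sup:\Phi Z\to Z,\ \psi\mapsto\psi\alpha.
\]
Both are continuous, since they act by reindexing coordinates. We have $\Sup\cdot\yon=1$, $\Sup\cdot t=1$ and $t\cdot\Sup\le1$. Thus $Z$ is $\Phi$-distributive with $\theta=\alpha\beta$, and $\alpha$ identifies $L$ with $\Lambda Z$.

\emph{Morphisms.} For $F:(L,Z)\to(L',Z')$, the continuous map $f=-\cdot F:Z'\to Z$ satisfies $\alpha'F=Cf\cdot\alpha$. It is $\Phi$-cocontinuous because
\[
f(\Sup\psi)=\psi\alpha'F=\psi\cdot Cf\cdot\alpha=\Sup(\Phi f(\psi)).
\]
Since $\alpha'$ reflects the order, $F\mapsto f$ is an order embedding. Conversely, let $f:Z'\to Z$ be $\Phi$-cocontinuous. Then $Cf$ maps $\Lambda Z=\alpha(L)$ into $\Lambda Z'=\alpha'(L')$. So the lax map $F=\beta'\cdot Cf\cdot\alpha$ satisfies $\alpha'F=Cf\cdot\alpha$, that is, $p'F=f(p')$ for all $p'\in Z'$.

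\emph{Essential surjectivity.} Let $Z$ be $\Phi$-distributive. Split $\theta$ as $\sigma\rho$, with $\sigma:\Lambda Z\to CZ$ the inclusion and $\rho\sigma=1$. Since $\theta\le1$ we have $\sigma\dashv\rho$, so $\rho$ is a homomorphism. The continuous map
\[
\iota:Z\to\Filt(\Lambda Z),\qquad z\mapsto\ev_z\cdot\sigma
\]
satisfies $\iota(z)\rho=t(z)$. Hence it is an embedding, with inverse $p\mapsto\Sup(p\rho)$ on its image. If $p$ is any filter with $p\rho\in\Phi Z$, then $t(\Sup(p\rho))=p\rho\theta=p\rho$. As $\rho$ is surjective, this gives $p=\iota(\Sup(p\rho))$. So $\iota(Z)=\{p\mid p\rho\in\Phi Z\}$. Identify $Z$ with $\iota(Z)$. Then $\alpha=\sigma$, the set $Z$ is sufficient by Lemma \ref{LemSuff}(2), and $\beta=\rho$. Thus $Z$ is a $\Phi$-spectrum.
\end{proof}

Enlarging the class does not lose any frames.

\begin{lemma}\label{LemMono}
Let $\Psi\subseteq\Phi$ be saturated. A frame with a $\Psi$-spectrum has a $\Phi$-spectrum.
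\end{lemma}
\begin{proof}
Let $Z_0$ be a $\Psi$-spectrum with homomorphism $\beta_0$, and put $Z=\{p\mid p\beta_0\in\Phi Z_0\}$. Then $Z$ contains $Z_0$, so it is sufficient, with $\beta=\beta_0\cdot Ci$ for the inclusion $i:Z_0\to Z$. Hence $p\in Z$ implies $p\beta\in\Phi Z$. By the definition of $Z$, the lax map $\alpha\beta_0:CZ_0\to CZ$ belongs to $\Phi$. So $p\beta\in\Phi Z$ implies $p\beta_0=p\beta\cdot\alpha\beta_0\in\Phi Z_0$.
\end{proof}

In general the spectrum is a genuine extra datum. For instance, if $\Phi$ consists of the modules $f^*$ only, then every separated space $X$ is $\Phi$-distributive and $\Lambda X=CX$. We now describe the classes for which the spectrum is the obvious one.

Call $\Phi$ \emph{hereditary} if, for fully faithful $i:X\to Y$ and $\psi\in PX$, the condition $Pi(\psi)\in\Phi Y$ implies $\psi\in\Phi X$. Call a filter $p$ of $L$ a \emph{$\Phi$-filter} if $p\cdot q_L\in\Phi(\Omega^L)$. We say that $L$ has \emph{enough $\Phi$-filters} if these form a sufficient set.

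\begin{lemma}\label{LemPres}
Let $\Phi$ be hereditary and let $\rho:CX\to L$ be a surjective homomorphism. A filter $p$ of $L$ is a $\Phi$-filter if and only if $p\rho\in\Phi X$.
\end{lemma}
\begin{proof}
It is enough to show that $p\rho\in\Phi X$ implies $ph\in\Phi Y$ for every homomorphism $h:CY\to L$; we then apply this to the pairs $(\rho,q)$ and $(q,\rho)$. For each $\varphi\in CY$ choose $g_\varphi\in CX$ with $\rho(g_\varphi)=h(\varphi)$, and put $g=\langle g_\varphi\rangle:X\to\Omega^{CY}$. The homomorphisms $\rho\cdot Cg$ and $h\cdot C\delta_Y$ agree on the projections, so they are equal. Hence $P\delta_Y(ph)=Pg(p\rho)$ belongs to $\Phi$. Since $\delta_Y$ is fully faithful, $ph\in\Phi Y$.
\end{proof}

\begin{theorem}\label{ThmHer}
A saturated class $\Phi$ is hereditary if and only if every $\Phi$-spectrum of every frame is the set of all its $\Phi$-filters. In this case $\Dist{\Phi}$ is dually equivalent to the category of frames with enough $\Phi$-filters and those lax maps along which $\Phi$-filters pull back to $\Phi$-filters.
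\end{theorem}
\begin{proof}
Let $\Phi$ be hereditary. For any sufficient $Z$, the set $\{p\mid p\beta\in\Phi Z\}$ is the set of all $\Phi$-filters, by Lemma \ref{LemPres}. So the only possible $\Phi$-spectrum is this set, and it is one precisely when it is sufficient. The duality now follows from Theorem \ref{ThmMain}.

For the converse, note first that $\Phi X$ is a $\Phi$-spectrum of $CX$. Indeed, it contains all $\ev_x$, so it is sufficient, and $\beta=C\yon$. Both $\beta$ and $\alpha:CX\to C(\Phi X)$ belong to $\Phi$, and $\beta\alpha=1$. Hence $p\in\Phi X\iff p\beta\in\Phi\Phi X$.

Now let $i:X\to Y$ be fully faithful and $Pi(\psi)\in\Phi Y$. By injectivity, $\delta_X=g\cdot i$ for some continuous $g$. Since $q_{CX}=C\delta_X$, we find that $\psi\cdot q_{CX}=Pg(Pi(\psi))$ belongs to $\Phi$. So $\psi$ is a $\Phi$-filter of $CX$, and by hypothesis $\psi\in\Phi X$.
\end{proof}

Hereditary classes include those defined by commutation with limits, and more generally the following ones. For a class $K$ of operations, let $\Phi_K$ consist of the modules whose lax maps preserve the operations in $K$ strictly.

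\begin{corollary}\label{CorK}
The class $\Phi_K$ is saturated and hereditary, and the $\Phi_K$-filters are the filters preserving $K$. The category $\Dist{\Phi_K}$ is dually equivalent to the category of frames with enough such filters and lax maps preserving $K$.
\end{corollary}
\begin{proof}
Saturation is clear. If $h$ is a surjective homomorphism, then $p$ preserves $K$ if and only if $ph$ does. Taking $h=Ci$ and $h=q$ gives the next two assertions. A lax map which preserves $K$ pulls back $\Phi_K$-filters to $\Phi_K$-filters. Conversely, if $F:L\to M$ does so and $\omega\in K$, then $pF\omega(c_s)=\omega(pFc_s)=p\,\omega(Fc_s)$ for all $\Phi_K$-filters $p$ of $M$. If $M$ has enough of them, they separate its elements, and $F$ preserves $\omega$.
\end{proof}

\begin{corollary}\label{CorAbs}
$\CD_{\sup}$ is dually equivalent to $\LAX$, and $\CD$ is equivalent to $\FRM$.
\end{corollary}
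\begin{proof}
For the first assertion take $K=\varnothing$ and use Lemma \ref{LemSuff}(2). Morphisms $f:Z\to Z'$ of $\CD$ correspond to adjunctions $g\dashv f$ in $\CD_{\sup}$. These correspond to adjunctions $\Lambda f\dashv\Lambda g$ in $\LAX$, and hence by Lemma \ref{LemLax} to homomorphisms $\Lambda g:\Lambda Z\to\Lambda Z'$.
\end{proof}

\section{When is complete distributivity algebraic?}\label{SecMonadic}

We now drop the assumption that a cogenerator is given. For any cocomplete space $\Omega$, consider the functor
\[
\Lambda_\Omega:\CD\to\SET,\qquad Z\mapsto\mathrm{LeftAdjoint}(Z,\Omega),
\]
which sends a morphism to precomposition with its left adjoint.

\begin{theorem}\label{ThmMonadic}
For every strict topological theory, the following assertions hold.
\begin{enumerate}
\item $\Lambda_\Omega$ is monadic if and only if $\Omega$ is an initial cogenerator.
\item There is a monadic functor $\CD\to\SET$ if and only if there is an initial cogenerator.
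\end{enumerate}
\end{theorem}
\begin{proof}
If $A$ is an initial cogenerator, then $PA$ is a cocomplete one. So both ``if'' parts follow from Corollary \ref{CorAbs}.

For the converses, let $A$ and $X$ be spaces. Let $X'$ be the set $X$ with the initial structure for all continuous maps $X\to A$, and let $j:X\to X'$ be the identity map. Then $X$ and $X'$ have the same continuous maps into $A$. The map
\[
D=-\circ j_*:PX'\to PX
\]
is a morphism of $\CD$ with left adjoint $Pj$. If $D$ is invertible, then $D\cdot Pj=1$. This says that $j^*\circ j_*$ is the identity module, that is, $X=X'$. Monadic functors reflect isomorphisms, so it suffices to choose $A$ such that the functor in question always inverts $D$.

For (1) take $A=\Omega$. Left adjoints $PX\to\Omega$ correspond to continuous maps $X\to\Omega$ by restriction along $\yon$. Under this correspondence, $\Lambda_\Omega(D)$ is the bijection $-\cdot j$.

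For (2), a monadic functor is represented by some completely distributive space $(A,b)$; let $\theta$ be its idempotent. A right adjoint $f:A\to PX$ is determined by its left adjoint. That left adjoint is $\psi\mapsto\psi\star\varphi$ for a unique continuous $\varphi:X\to A$, and then $f=\mate{\varphi_*}$ by \eqref{EqColim}. By Lemma \ref{LemTheta} and \eqref{EqAction}, $f$ is also a left adjoint if and only if $\theta\circ\varphi_*=\varphi_*$. Therefore
\[
\CD(A,PX)\cong\{\varphi:X\to A\text{ continuous}\mid\theta\cdot T\varphi=b\cdot T\varphi\}.
\]
The equation on the right does not involve the structure of $X$. Composition with $D$ corresponds to $\varphi\mapsto\varphi\cdot j$, so it is bijective.
\end{proof}

To find cogenerators we use the following supply of continuous maps.

\begin{lemma}\label{LemTest}
Let $(X,a)$ be a space, $N$ a discrete space and $r:N\relto X$ a relation. There is a continuous map $\varphi:X\to PN$ with $(\varphi^*\circ\varphi_*)\cdot Tr\le a\cdot Tr$.
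\end{lemma}
\begin{proof}
By naturality of $m^\circ$, $\chi=a\cdot Tr$ is a module $N\modto X$. Put $\varphi=\mate{\chi}$ and $a'=\varphi^*\circ\varphi_*$. From $\chi=\varphi^*\circ\yon_*$ and $\varphi_*\dashv\varphi^*$ we get $a'\circ\chi\le\chi$. On the other hand,
\[
a'\circ\chi\ge a'\cdot Te_X^\circ\cdot TTr\cdot m_N^\circ=a'\cdot Te_X^\circ\cdot m_X^\circ\cdot Tr=a'\cdot Tr.\qedhere
\]
\end{proof}

\begin{proposition}\label{PropBounded}
Let $N$ be an infinite discrete space. Assume that, for every set $X$, each $\frx\in TX$ comes from $TB$ for some $B\subseteq X$ with $|B|\le|N|$. Then $PN$ is an initial cogenerator.
\end{proposition}
\begin{proof}
Given $\frx$ and $B$, choose a map $f:X\to N$ which is injective on $B$ and satisfies $f^{-1}(f(B))=B$. Since $T$ sends the corresponding pullback to a weak pullback, $Tf(\fry)=Tf(\frx)$ implies $\fry=\frx$. Lemma \ref{LemTest} with $r=f^\circ$ now gives a map $\varphi$ with $(\varphi^*\circ\varphi_*)(\frx,x)\le a(\frx,x)$ for all $x$.
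\end{proof}

\section{Ultrafilter theories}\label{SecUltra}

In this section $T=U$ is the ultrafilter monad, and $(\V,\xi)$ is arbitrary subject to the axioms of Section \ref{SecSetting}. Since $U1=1$, the space $PG$ is $\V$ with the structure $\hom(\xi(-),-)$. We take $\Omega=\V$. Then $CX=\MOD(G,X)$ and $\psi\star\varphi=\psi\circ\varphi$.

We write $\lim_\frx\varphi=\xi\cdot U\varphi(\frx)$. This is a limit in a compact Hausdorff topology for which $\otimes$ is continuous, and it is monotone in $\varphi$. Hence a decreasing net in $\V$ converges to its infimum along every ultrafilter refining the tails. Consequently $\bigwedge_i(u_i\otimes v_i)=\bigwedge_iu_i\otimes\bigwedge_iv_i$ for decreasing nets.

We call a map $f$ from a compact Hausdorff space $H$ to $\V$ \emph{upper semicontinuous} (usc) if $\lim_\frz f\le f(z)$ whenever $\frz\to z$. Locally constant maps are usc. The following is a form of Dini's lemma.

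\begin{lemma}\label{LemDini}
For a decreasing net $(f_i)_{i\in I}$ of usc maps $H\to\V$,
\[
\bigwedge_i\bigvee_zf_i(z)=\bigvee_z\bigwedge_if_i(z).
\]
In particular, if $H$ is zero-dimensional and $f$ is usc, then $f(z)=\bigwedge_B\bigvee_{z'\in B}f(z')$, where $B$ runs through a base of clopen neighbourhoods of $z$.
\end{lemma}
\begin{proof}
Only ``$\le$'' needs proof. Let $\mathfrak i\in UI$ refine the tails, and regard $(f_i)$ as a map $f:I\times H\to\V$. By \eqref{EqStrict}, the left side is the supremum of the elements $\lim_{\mathfrak j}f$, where $\mathfrak j\in U(I\times H)$ projects to $\mathfrak i$. Fix such a $\mathfrak j$. Let $\frz$ be its projection to $H$, and let $\frz\to z$. As the net decreases, $\lim_{\mathfrak j}f\le\lim_\frz f_i\le f_i(z)$ for every $i$. For the last assertion, use the maps equal to $f$ on $B$ and to $\bot$ elsewhere.
\end{proof}

For a module $\psi:X\modto Y$ put $\tilde\psi=U\psi\cdot m_X^\circ:UX\relto UY$. As in \cite[Section 10.4]{Hof10}, naturality of $m^\circ$ gives $\widetilde{\chi\circ\psi}=\tilde\chi\cdot\tilde\psi$. Moreover $\tilde\psi(\frx,e_Y(y))=\psi(\frx,y)$ and $k\le\tilde a(\frx,\frx)$, and $\tilde\varphi(\frx)=\lim_\frx\varphi$ for $\varphi\in CX$. Finally,
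\[
m_Y\cdot U\tilde\psi\cdot m_X^\circ=U\psi\cdot m_{UX}\cdot m_{UX}^\circ\cdot m_X^\circ\le\tilde\psi.
\]
Hence $\tilde\psi$ is usc on the Stone space $UX\times UY$.

\begin{theorem}\label{ThmCogen}
For every strict ultrafilter theory, $\V$ is an initial cogenerator. Hence $\CD$ is equivalent to the category of $\V$-frames, and all results of Section \ref{SecDual} apply.
\end{theorem}
\begin{proof}
Let $(X,a)$ be a space, $\frx\in UX$ and $x\in X$. For $B\in\frx$, apply Lemma \ref{LemTest} to $B$, viewed as a relation $1\relto X$. This gives $\varphi_B\in CX$ with
\[
(\varphi_B^*\circ(\varphi_B)_*)(\frx,x)\le\bigvee_{\fry\ni B}a(\fry,x).
\]
Since $a(-,x)$ is usc on $UX$, Lemma \ref{LemDini} shows that the infimum of the right sides over $B\in\frx$ is $a(\frx,x)$.
\end{proof}

For $\frz\in UX$ put $\Yon(\frz)=\tilde a(-,\frz)$. This is a module $X\modto G$, because $\tilde a$ is idempotent and usc. For every module $\chi$ with codomain $X$ one has $\Yon(\frz)\circ\chi=\tilde\chi(-,\frz)$. In particular, $\Yon(\frz)$ is the filter $\varphi\mapsto\lim_\frz\varphi$.

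Let $\Upsilon$ be the class of modules $\chi:X\modto Y$ such that $y^*\circ\chi=\Yon(g(y))$ for some function $g:Y\to UX$. For such a $\chi$ and $\fry\in UY$, the algebra law of $\xi$ gives
\[
\lim_\fry(\chi\circ\varphi)=\lim_{m_X\cdot Ug(\fry)}\varphi\qquad(\varphi\in CX).
\]
So $\Upsilon$ is closed under composition, and therefore saturated. We call $\Upsilon$-filters the \emph{ultrafilters} of a frame.

For $\V=\two$, the prime filter theorem provides enough ultrafilters. In general, the following lemma takes its place. Consider the condition
\begin{equation}\label{EqI}
u\otimes u=u\quad\Longrightarrow\quad u=\bot\ \text{ or }\ k\le u\qquad(u\in\V).\tag{I}
\end{equation}

\begin{lemma}\label{LemAubry}
Assume \eqref{EqI}. Let $H$ be a Stone space, and let $r:H\relto H$ be usc with $r\cdot r=r$. Put $A=\{z\in H\mid k\le r(z,z)\}$. Then, for all $x,y\in H$,
\[
r(x,y)=\bigvee_{z\in A}r(x,z)\otimes r(z,y).
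\]
\end{lemma}
\begin{proof}
Only ``$\le$'' needs proof. For a finite clopen partition $\calP$ of $H$, let $r_\calP(z,z')$ be the supremum of $r$ over the product of the blocks of $z$ and $z'$. By Lemma \ref{LemDini}, the net $(r_\calP)$ decreases to $r$. For $n\ge1$ put
\[
f_{\calP,n}(z)=\bigwedge_{j=1}^nr_\calP(x,z)\otimes r_\calP(z,z)^{\otimes j}\otimes r_\calP(z,y).
\]
These maps form a decreasing net of locally constant maps.

Let $N=n|\calP|+1$. By idempotency, $r(x,y)$ is the supremum of the products
\[
r(x,z_1)\otimes r(z_1,z_2)\otimes\dots\otimes r(z_N,y).
\]
In each product, some $n+1$ of the $z_i$ lie in the block of a single point $z$. Given $j\le n$, keep $j+1$ of them and remove all other $z_i$ using $r\cdot r\le r$. This shows that the product lies below $f_{\calP,n}(z)$. Thus $r(x,y)\le\bigvee_zf_{\calP,n}(z)$ for all $\calP$ and $n$.

The powers of $r(z,z)$ decrease, since $r(z,z)^{\otimes2}\le r(z,z)$. Let $u_z$ be their infimum. Lemma \ref{LemDini} and the compatibility of $\otimes$ with decreasing nets give
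\[
r(x,y)\le\bigvee_z\bigwedge_{\calP,n}f_{\calP,n}(z)=\bigvee_zr(x,z)\otimes u_z\otimes r(z,y).
\]
The same compatibility shows that $u_z$ is idempotent. So either $u_z=\bot$, or $k\le u_z\le r(z,z)$ and $z\in A$. Since $r(x,z)\otimes u_z\le r(x,z)$, the assertion follows.
\end{proof}

\begin{theorem}\label{ThmEnough}
Every $\V$-frame has enough ultrafilters if and only if $\V$ satisfies \eqref{EqI}. In this case, for every hereditary saturated class $\Phi\supseteq\Upsilon$, the category $\Dist{\Phi}$ is dually equivalent to the category of all $\V$-frames and those lax maps along which $\Phi$-filters pull back to $\Phi$-filters.
\end{theorem}
\begin{proof}
For a frame $L$, write $(X,a)$ for the space $\V^L$. Then $\theta=q_!\,q$ is an idempotent module $X\modto X$ with $\theta\le a$.

Assume \eqref{EqI}, and let $A=\{\frz\in UX\mid k\le\tilde\theta(\frz,\frz)\}$. For $\frz\in A$ and $\frx\in UX$,
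\[
\tilde a(\frx,\frz)\le\tilde a(\frx,\frz)\otimes\tilde\theta(\frz,\frz)\le\tilde\theta(\frx,\frz)\le\tilde a(\frx,\frz).
\]
Hence $\Yon(\frz)\circ\theta=\Yon(\frz)$. So $p_\frz=\Yon(\frz)\cdot q_!$ satisfies $p_\frz\cdot q=\Yon(\frz)$, and it is an ultrafilter of $L$. We show that these ultrafilters are sufficient.

Suppose that $p_\frz(c)\le\omega(v_\frz)$ for all $\frz\in A$, where $v_\frz=(p_\frz(c_s))_s\in\V^S$. Put $\varphi=q_!(c)$ and $g=\langle q_!(c_s)\rangle:X\to\V^S$. Then $\theta\circ\varphi=\varphi$, so $\tilde\theta\cdot\tilde\varphi=\tilde\varphi$. Lemma \ref{LemAubry} gives, for $x\in X$,
\[
\varphi(x)=\bigvee_{\frx\in UX}\ \bigvee_{\frz\in A}\tilde\varphi(\frx)\otimes\tilde\theta(\frx,\frz)\otimes\theta(\frz,x)\le\bigvee_{\frz\in A}p_\frz(c)\otimes a(\frz,x).
\]
Continuity of $g$, and continuity of $\omega$ at the principal ultrafilter of $v_\frz$, give
\[
a(\frz,x)\le\bigwedge_s\hom(p_\frz(c_s),g(x)_s)\le\hom(\omega(v_\frz),\omega(g(x))).
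\]
Therefore $\varphi\le\omega\cdot g$. Applying the homomorphism $q$ yields $c\le\omega(c_s)$.

Conversely, assume that all frames have enough ultrafilters, and let $u\ne\bot$ be idempotent. Then $u$ is an idempotent module $G\modto G$. Split the lax map $u\otimes-:\V\to\V$ as $\sigma\rho$ through a frame $L$, with $\rho\sigma=1$. Since $L$ contains both $\bot$ and $u$, it has an ultrafilter $p$, say with $pq=\Yon(\frz)$. Then $\Yon(\frz)\circ\theta=pq\,q_!\,q=\Yon(\frz)$, whence $k\le\tilde\theta(\frz,\frz)$. The modules $\psi=\sigma q:X\modto G$ and $\chi=q_!\,\rho:G\modto X$ satisfy $\chi\circ\psi=\theta$ and $\psi\circ\chi=u$. Consequently
\[
k\le\tilde\theta(\frz,\frz)=\tilde\psi(\frz)\otimes\tilde\chi(\frz)\le\tilde\psi\cdot\tilde\chi=u.
\]

The last assertion follows from Theorem \ref{ThmHer}, since ultrafilters are $\Phi$-filters.
\end{proof}

\begin{remark}
Condition \eqref{EqI} holds for $\two$, for $([0,\infty],+)$ and for the \L ukasiewicz quantale. It fails for $([0,\infty],\max)$. If $k=\top$ and $\bot<u<k$ is idempotent, then the frame $L$ in the last part of the proof has no filter preserving the top element. Indeed, $p\rho=w\otimes-$ for some $w\in\V$, so $p(\top_L)=p\rho(u)\le u$. Hence, for $k=\top$, the last assertion of the theorem also requires \eqref{EqI}.
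\end{remark}

\section{Examples}\label{SecExamples}

\subsection{Topological spaces}
Here $\Omega=\two$ is the Sierpi\'nski space. A closed subset of $\two^S$ is an intersection of finite unions of the closed sets $\pi_s^{-1}(1)$. So $\two$-frames are coframes, and the lax maps are those preserving finite suprema. After reversing the order, Corollaries \ref{CorAbs} and \ref{CorK} give back the equivalences of \cite[Section 7]{Hof10} and the four dualities of \cite{Hof13}.

\subsection{Approach spaces}
Let $\V=([0,\infty],+)$. In this subsection, $\sup$, $\min$, $\max$ and $\leqslant$ refer to the numerical order, and $\ominus$ is truncated subtraction. The \emph{basic operations} are arbitrary suprema, finite minima, and the maps $-+u$ and $-\ominus u$. They are all contractions \cite{Low97}. An \emph{approach frame} \cite{BLO06} is a frame in the classical sense, equipped with operations $-+u$ and $-\ominus u$, which satisfies all identities that hold for the basic operations in $[0,\infty]$. For $u=\infty$ the two shifts are constant, so we only consider finite $u$.

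\begin{lemma}\label{LemNormal}
Every contraction $\omega:[0,\infty]^S\to[0,\infty]$ is a composite of basic operations. Hence $\V$-frames are the same as approach frames. A map between them is lax if and only if it preserves finite minima and all $-+u$.
\end{lemma}
\begin{proof}
Fix $x\in[0,\infty]^S$ and $0<c<\omega(x)$. For $i=(S_0,n)$, with $S_0\subseteq S$ finite and $n\in\mathbb N$, put
\[
\tau_i(y)=\min\Bigl(c,\ \min_{s\in S_0}\bigl((y_s+c)\ominus\min(x_s,n)\bigr)\Bigr).
\]
This is a composite of basic operations, and $\tau_i(x)=c$. It suffices to show that $\tau_i\leqslant\omega$ for some $i$, since then $\omega$ is a supremum of such maps.

Otherwise, choose $y^i$ with $\omega(y^i)<\tau_i(y^i)$ for each $i$. Then $\omega(y^i)<c$, and $\omega(y^i)+\min(x_s,n)\leqslant y^i_s+c$ for $s\in S_0$. Take limits $w=\lim\omega(y^i)$ and $y_s=\lim y_s^i$ along an ultrafilter refining the tails of the directed set of indices. Then $w\leqslant c$, and $w+x_s\leqslant y_s+c$ for all $s$. Since $\omega$ is a contraction,
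\[
\omega(x)\ominus w\leqslant\sup_s(x_s\ominus y_s)\leqslant c-w.
\]
This contradicts $c<\omega(x)$.

The two kinds of frames thus have the same derived operations and the same identities. A map $F$ is lax if and only if it is monotone and $F(\omega(c_s))\geqslant\omega(Fc_s)$ for all basic $\omega$. A lax map therefore preserves finite minima and satisfies $F(c+u)\geqslant F(c)+u$. The reverse inequality follows from
\[
F(c)=F((c+u)\ominus u)\geqslant F(c+u)\ominus u.
\]
Conversely, let $F$ preserve finite minima and all $-+u$. Then $F$ is monotone, which gives the inequality for suprema. Also $F(c\ominus u)+u=F(\max(c,u))\geqslant F(c)$, so $F(c\ominus u)\geqslant F(c)\ominus u$.
\end{proof}

Following \cite[Section 10]{Hof10}, a module is \emph{inhabited} if it preserves $0$, and \emph{prime} if it preserves finite maxima, including the empty one. Both classes are of the form $\Phi_K$. The next lemma answers the question of \cite[Section 10.4]{Hof10}, and it shows that the condition on truncated subtraction there is redundant.

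\begin{lemma}\label{LemPrime}
The prime modules are precisely the modules in $\Upsilon$.
\end{lemma}
\begin{proof}
Limits along ultrafilters preserve finite maxima. Conversely, let $p$ be a prime filter of $CX$. Then $p$ preserves constants. It also preserves $-\ominus u$, because $(\varphi\ominus u)+u=\max(\varphi,u)$.

Consider the sets $\{\varphi<u\}$ with $p(\varphi)<u<\infty$, and the sets $\{\varphi>v\}$ with $p(\varphi)>v\geqslant0$. We claim that they have the finite intersection property. Take finitely many pairs $(\varphi_i,u_i)$ of the first kind and $(\varphi'_j,v_j)$ of the second. Choose $\varepsilon>0$ with $p(\varphi_i)\leqslant u_i-\varepsilon$ for all $i$, and put
\[
\varphi=\max_i\bigl(\varphi_i\ominus(u_i-\varepsilon)\bigr),\qquad\varphi'=\min\bigl(\varepsilon,\ \min_j(\varphi'_j\ominus v_j)\bigr).
\]
Then $p(\varphi)=0<p(\varphi')$. By monotonicity, $\varphi(x)<\varphi'(x)$ for some $x\in X$, and this point lies in all the given sets. Any ultrafilter $\frx$ containing the whole family satisfies $p=\lim_\frx$.
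\end{proof}

\begin{theorem}\label{ThmApp}
\begin{enumerate}
\item The category of completely distributive approach spaces is equivalent to the category of approach frames. The functor $Z\mapsto\mathrm{LeftAdjoint}(Z,[0,\infty])$ to $\SET$ is monadic.
\item Let $\Phi$ be the class of all, of the inhabited, or of the prime modules. Then $\Dist{\Phi}$ is dually equivalent to the category of all approach frames and maps preserving finite minima, all $-+u$ and, respectively, nothing else, $0$, or finite maxima.
\item For every saturated class $\Phi\supseteq\Upsilon$, each approach frame is isomorphic to $\Lambda Z$ for some $\Phi$-distributive approach space $Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assertion (1) follows from Theorem \ref{ThmCogen} and Lemma \ref{LemNormal}. The only idempotents of $([0,\infty],+)$ are $0$ and $\infty$, so every approach frame has enough ultrafilters by Theorem \ref{ThmEnough}. Now (2) follows from Corollary \ref{CorK} and Lemma \ref{LemNormal}. By Lemma \ref{LemPrime}, $\Upsilon$ is hereditary, so every approach frame has an $\Upsilon$-spectrum. Lemma \ref{LemMono} and Theorem \ref{ThmMain} then give (3).
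\end{proof}

By \cite[Section 10.4]{Hof10}, the algebras for $\Upsilon$ are the separated metric compact Hausdorff spaces. The prime case of (2) is therefore a metric counterpart of the description of frames in Priestley duality \cite{PS88}. Assertion (3) also covers the ``ultra-and-tensor'' class of \cite{Hof10}.

\subsection{Multi-ordered sets}
Let $T$ be the word monad, $\V=\two$, and $\xi$ conjunction. In the space $G$, the word $(*,*)$ does not converge to $*$. However, its image under any map $\varphi:G\to\two$ converges to $\varphi(*)$. So $\two$ is not an initial cogenerator, and $\Lambda_\two$ is not monadic. Nevertheless, $\CD$ is monadic over $\SET$ via $\Lambda_{P\mathbb N}$, by Proposition \ref{PropBounded}.

\subsection{A theory without cogenerator}
The previous example might suggest that one only has to choose $\Omega$ well. This is not so.

\begin{theorem}\label{ThmCounter}
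There is a strict topological theory with $\V=\two$ which has no initial cogenerator. For this theory there is no monadic functor $\CD\to\SET$.
\end{theorem}
\begin{proof}
Let $QX$ be the set of non-empty subsets of $X$, and put
\[
TX=X+Q(X\times X)+QX.
\]
We call the elements of the three summands \emph{points}, \emph{graphs} and \emph{clouds}. Each $t\in TX$ has a natural support $\supp t\in QX$, namely the singleton, the set of endpoints of edges, or the set itself. The functor $T$ sends pullbacks to weak pullbacks, since $Q$ does. Taking full preimages shows:
\begin{itemize}
\item[($*$)] If $f:X\to Y$, $t\in TY$ is not a point, and $f(B)=\supp t$, then $t$ lifts to an element of $TX$ with support $B$.
\end{itemize}

\emph{The monad.} Let $e$ be the first injection. Call $\frT\in TTX$ \emph{trivial} if it has the form $e_{TX}(t)$ or $Te_X(t)$, and then put $m(\frT)=t$. Otherwise let $m(\frT)$ be the cloud $\bigcup_{t\in\supp\frT}\supp t$. In all cases this union is the support of $m(\frT)$. Thus $\frT$ is trivial if and only if it is a point or its support consists of points. This property is preserved and reflected by $TTf$, so $m$ is natural. The unit laws hold by definition.

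For associativity let $\mathfrak W\in TTTX$. If $\mathfrak W=e_{TTX}(\frT)$, both composites give $m(\frT)$. If $\mathfrak W=T(e_{TX}\cdot e_X)(t)$, both give $t$. In the remaining case $\mathfrak W$ is not a point, and its support is not contained in $e_{TX}e_X(X)=m^{-1}(e_X(X))$. Then $Tm(\mathfrak W)$ is non-trivial, while $m_{TX}(\mathfrak W)$ is non-trivial or a cloud. So both composites are clouds, and they have the same support.

\emph{The squares of $m$.} Let $f:X\to Y$, $t\in TX$ and $\frT\in TTY$ with $Tf(t)=m(\frT)$. If $\frT$ is trivial, then $e_{TX}(t)$ or $Te_X(t)$ is a common lift. Otherwise $t$ is a cloud. Put
\[
B=\{t'\in TX\mid\supp t'\subseteq t,\ Tf(t')\in\supp\frT\}.
\]
Suppose $t_0\in\supp\frT$ and $x\in t$ with $f(x)\in\supp t_0$. Then some $t'\in B$ lies over $t_0$ and has $x$ in its support: take $e(x)$ if $t_0$ is a point, and use ($*$) otherwise. Hence $Tf(B)=\supp\frT$, and the supports of the elements of $B$ cover $t$. By ($*$), $\frT$ lifts to some $\frT'\in TTX$ with support $B$. It is non-trivial, so $m(\frT')=t$.

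\emph{The theory.} Put $\xi(t)=\min\supp t$ for $t\in T\two$. Since $\supp$ is a monad morphism $T\to Q$, this is an algebra structure for which $\wedge$ and $1$ are homomorphisms. Condition \eqref{EqStrict} holds because $T$ preserves surjections.

\emph{No cogenerator.} On a set $X$, define a convergence relation $a$ as follows. A point converges to itself only. A cloud converges to every element. A graph converges to every element if it contains a loop, and to none otherwise.

To check transitivity, let $\frT\,(Ta)\,t$ and $t\to x$. If $m(\frT)$ is a cloud, there is nothing to prove. If $\frT=e_{TX}(t_0)$, then $t=e(x)$ and $t_0\to x$. If $\frT=Te_X(t_0)$, then $t=t_0$, because points converge to themselves only. In each case $m(\frT)\to x$. So $(X,a)$ is a space.

Given any space $A$, take $|X|>\max(|A|,1)$. The graph $g=\{(x,y)\mid x\ne y\}$ converges to no element. A continuous map $f:X\to A$ identifies two distinct elements $x_0$ and $x_1$, so
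\[
Tf(g)=Tf(g\cup\{(x_0,x_0)\}),
\]
and this converges to $f(x)$ for every $x\in X$. Hence $a$ is not initial for the continuous maps into $A$. The last assertion now follows from Theorem \ref{ThmMonadic}.
\end{proof}

\end{document}
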